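\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\Xvol}{\mathfrak X^\infty_{vol}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\title[Turing universality of Euler in dimensions two and three]{Turing universality of the incompressible Euler equations in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the unforced, time dependent Euler equations are Turing complete on the flat torus $\TT^d$ for every $d\geq2$: a Turing machine halts if and only if an explicit global smooth solution enters an explicit half-space of velocity fields. Turing completeness in this sense was known for a specially designed metric on a manifold of very high dimension. For $d\geq3$ we obtain two refinements. With the flat metric, the initial data can be given by finite formulas, and halting is detected with a uniform margin. With suitable metrics arbitrarily $C^\infty$-close to the flat one, the fluid carries out the computation step by step, in real time.
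\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A dynamical system is Turing complete when the halting problem can be translated into the question of whether an explicit orbit visits an explicit open set. Moore~\cite{Mo} showed that smooth maps of the plane can have this property, and asked whether fluids can compute. The question gained a new motivation with Tao's proposal to produce singular fluid flows by programming the initial datum~\cite{TNat}.

Most of the known answers concern the paths of fluid particles in a stationary flow. Cardona, Miranda, Peralta-Salas and Presas~\cite{CMPP} found a Turing complete steady Euler flow on a Riemannian $3$-sphere. The first three authors later obtained one of infinite energy in Euclidean space, together with tape-bounded simulations on the flat $3$-torus~\cite{CMP2}. Steady viscous examples, again for an adapted metric, appear in~\cite{DGMP}. Recent preprints of OpenAI~\cite{OA1,OA2} treat the Navier--Stokes equations on flat three-dimensional domains, with the machine encoded in an external force; in~\cite{OA2} halting is read from the velocity field.

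For the unforced evolution of the velocity field, the only result we know of is the main theorem of Cardona, Miranda and Peralta-Salas in~\cite{CMP}. Using the embedding theorems of Tao~\cite{Tao} and Torres de Lizaur~\cite{TL}, they proved that the Euler equations are Turing complete for a certain metric on $SO(N)\times\TT^N$, a manifold whose dimension they estimate as $\lesssim10^{35}$. The purpose of this article is to bring the dimension down to two and to make the metric flat.

On a Riemannian manifold $(M,g)$, the Euler equations for the velocity $X$ and the pressure $P$ read
\begin{equation}\label{eq:euler}
\partial_tX+\nabla_XX=-\nabla P\,,\qquad \Div X=0\,.
\end{equation}
Unless we say otherwise, $M$ is compact, orientable and has no boundary, so a smooth solution is determined by its initial datum. We write $\Xvol(M)$ for the space of smooth divergence-free fields, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product.

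Number effectively the pairs formed by a Turing machine and an input by the integers $n\geq1$, and the finite strings of odd length by the integers $k\geq1$. Let $E$ be the set of pairs $(n,k)$ such that the $n$-th computation halts with the $k$-th string at the center of its tape. Our main result is the following.

\begin{theorem}\label{T.main}
Let $M$ be the flat torus $\TT^d$, $d\geq2$. There are a (constructible) smooth curve $s\in[0,1]\mapsto Y_s\in\Xvol(M)$ and (constructible) continuous vector fields $\varphi_1,\varphi_2,\dots$ with the following property. For all $n,k\geq1$, the solution $X(t)$ of~\eqref{eq:euler} with initial datum $Y_{1/n}$ is smooth for all time, and:
\begin{enumerate}
\item if $(n,k)\in E$, then $\langle X(t),\varphi_k\rangle>0$ for some $t>0$;
\item if $(n,k)\notin E$, then $\langle X(t),\varphi_k\rangle<0$ for all $t\in\RR$.
\end{enumerate}
In particular, the Euler equations on $M$ are Turing complete, and no algorithm decides whether the solution with datum $Y_{1/n}$ enters the open half-space $U_k:=\{X:\langle X,\varphi_k\rangle>0\}$.
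\end{theorem}

\begin{remark}\label{R.main}
The range of dimensions is optimal, since in dimension one every solution is stationary. The theorem also holds in the Euclidean plane, with compactly supported solutions, and on every manifold that contains an isometric copy of the product of a Euclidean disk and a flat $(d-2)$-torus. Hence every compact manifold of dimension at least two has a metric whose Euler equations are Turing complete.
\end{remark}

The solutions in Theorem~\ref{T.main} are quasi-periodic. They do not follow the machine step by step. Instead, they run an exhaustive search for a zero of a Diophantine equation, by moving explicit arrays of infinitely many small vortices past finitely many probes. In dimension three, the fluid can create the small scales by itself. Let us call a field \emph{elementary} if it is given by a finite formula in the coordinates, involving only computable constants, arithmetic operations, square roots and the usual cutoff functions built from $e^{-1/s}$.

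\begin{theorem}\label{T.elem}
On the flat torus $\TT^d$, $d\geq3$, there are elementary fields $Z_0,Z_1,Z_2\in\Xvol(\TT^d)$ and linear functionals $\ell_0,\ell_1,\ell_2$, each a finite combination of derivatives of the third component at fixed points, with the following property. The solution $X(t)$ with datum $Z_0+nZ_1+n^2Z_2$ is smooth for all time, and the function
\[
t\in[0,\infty)\longmapsto(\ell_0+k\ell_1+k^2\ell_2)(X(t))
\]
is unbounded above if $(n,k)\in E$, and is everywhere at most $-1$ if $(n,k)\notin E$.
\end{theorem}

Finally, an arbitrarily small change of the metric yields a true simulation, with one step of the machine per unit of time. The proof of this result does not use Diophantine equations. The terminology is recalled in Section~\ref{S:prelim}.

\begin{theorem}\label{T.real}
Let $d\geq3$, and let $T$ be a reversible Turing machine with global transition function $\Delta$. Every $C^\infty$-neighborhood of the flat metric on $\TT^d$ contains a (constructible) metric $g$ with the following property. There is an embedding $p$ of the space of configurations into $\TT^2$, given by digit expansions, and there are initial data $X_c$, depending affinely on $p(c)$, whose solutions are smooth for all time. Whenever $\Delta^j(c)$ is defined, $j\geq0$, the third component of the solution at time $j$ attains its maximum exactly on
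\[
\{p(\Delta^j(c))\}\times\TT^{d-2}\,.
\]
For a suitable $T$, the Euler equations on $(\TT^d,g)$ are Turing complete by means of these solutions. The same simulation takes place on every compact $d$-manifold, for some metric.
\end{theorem}

\section{Turing machines and Diophantine equations}\label{S:prelim}

A Turing machine has a finite set of states $Q$, a finite alphabet $\Sigma$ with at least two symbols, and a partially defined rule $Q\times\Sigma\to Q\times\Sigma\times\{-1,0,1\}$. A configuration is a pair $c=(q,e)\in Q\times\Sigma^{\ZZ}$. If the rule sends $(q,e_0)$ to $(q',e_0',\epsilon)$, the next configuration $\Delta(c)$ is obtained by replacing $q$ and $e_0$ with $q'$ and $e_0'$, and then shifting the tape $\epsilon$ places to the left. If the rule is undefined at $(q,e_0)$, then $c$ is a \emph{halting configuration}. Input tapes have finitely many non-blank symbols.

The machine is \emph{reversible} if $\Delta$ is injective on its domain. Every machine can be converted into a reversible one that halts on the same inputs, up to a computable encoding of the latter~\cite{Be,MSG}.

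We use the notion of Turing completeness of~\cite[Definition 5.1]{CMP}, which in our notation takes the following form.

\begin{definition}\label{D:TC}
The Euler equations on $(M,g)$ are \emph{Turing complete} if from each pair $(n,k)$ one can construct a datum in $\Xvol(M)$ and an open set $U\subset\Xvol(M)$ so that the corresponding solution is smooth for all time, and visits $U$ at some time $t\geq0$ if and only if $(n,k)\in E$.
\end{definition}

Here and below, constructible means computable to any precision, together with all derivatives in the case of smooth objects. Computability alone is a weak requirement, because a computable datum or open set may have the runs of the machine built into it. For this reason our theorems specify the form of the data and of the open sets. None of our constructions involves running a machine.

The set $E$ is recursively enumerable, so the theorem of Davis, Putnam, Robinson and Matiyasevich applies to it (see~\cite{Da}):

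\begin{theorem}\label{T.DPRM}
There are an integer $m\geq3$ and a (constructible) nonzero polynomial $D\in\ZZ[x_1,\dots,x_m]$ such that $(n,k)\in E$ if and only if $D(x)=0$ for some $x\in\ZZ_{>0}^m$ with $x_1=n$ and $x_2=k$.
\end{theorem}

We fix $m$ and $D$ for the rest of the article.

\section{Quasi-periodic Euler flows in $\RR^2$}\label{S:carrier}

In this section we show that a compactly supported Euler flow can be carried, without rotation or deformation, along any trigonometric curve. We identify $\RR^2$ with $\CC$, so that $\nabla^\perp=i\nabla$, and we write $B_r:=\{|z|<r\}$. Cutoff functions are elementary and take values in $[0,1]$.

A field $v(t,z)$ on the plane solves~\eqref{eq:euler} for some pressure if and only if
\[
\Div v=0\,,\qquad \curl(\partial_tv+v\cdot\nabla v)=0\,.
\]
These conditions are local. A \emph{flow in $B_r$} is a smooth solution, defined for all $t\in\RR$, that vanishes outside a fixed compact subset of $B_r$. Its pressure is constant outside a slightly smaller disk, and we take this constant to be zero. We shall use four standard facts, all of which follow by substitution.
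\begin{itemize}
\item[(a)] A smooth radial vortex $i\Omega(|z|)z$, with $\Omega$ real, is a stationary solution.
\item[(b)] If $w$ is a solution and $\gamma$ is a smooth curve, then $\gamma'(t)+w(t,z-\gamma(t))$ is a solution. The acceleration $\gamma''$ is absorbed by the pressure.
\item[(c)] If $v$ is a solution and $\lambda>0$, then so are $\lambda v(t,z/\lambda)$ and $\lambda v(\lambda t,z)$.
\item[(d)] Let $v$ be a solution on a Riemannian surface, and let $\theta$ be transported by $v$, that is, $\partial_t\theta+d\theta(v)=0$. Then $v+\theta\,\partial_{x_3}$ is a solution on the product of the surface with a flat torus $\TT^{d-2}$, $d\geq3$.
\end{itemize}
Thus finitely many flows can be placed in disjoint disks, shrunk by a common factor, and regarded as a single solution on $\TT^d$, with or without a transported scalar as third component. The same can be done in any isometric copy of a flat $B_r\times\TT^{d-2}$, extending the solution by zero. Since $\overline{B_r}\times\TT^{d-2}$ embeds smoothly in $\RR^d$, every $d$-manifold contains such a copy for a suitable metric.

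Crouseilles and Faou~\cite{CF} obtained quasi-periodic solutions by inserting radial vortices where a shear flow is constant; see also~\cite{EPT}. The analogous insertion into a rigid rotation is used in~\cite{EFR}. The next lemma iterates this device, with pairs of opposite rotations. A \emph{trigonometric polynomial} is a finite sum $\sum c_je^{i\lambda_jt}$ with arbitrary real frequencies.

\begin{lemma}\label{L:carrier}
Let $\gamma(t)=\sum_{j=1}^Jc_je^{i\lambda_jt}$, $r>0$ and $r'>r+\sum|c_j|$. There is a flow $v_\gamma$ in $B_{r'}$ such that
\[
v_\gamma(t,z)=\gamma'(t)\qquad\text{if }|z-\gamma(t)|\leq r\,.
\]
For every flow $w$ in $B_r$, the field $v_\gamma(t,z)+w(t,z-\gamma(t))$ is a flow in $B_{r'}$. If the parameters are computable, then $v_\gamma(0,\cdot)$ is elementary.
\end{lemma}

\begin{proof}
The assertion about $w$ follows from the first one. Indeed, the sum is a solution on $\{|z-\gamma(t)|<r\}$ by~(b), and it equals $v_\gamma$ off the support of the second summand. These two open sets cover space-time.

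Suppose that $\gamma=ce^{i\lambda t}$, and choose $r_1$ with $r<r_1<r'-|c|$. Let $\chi_1$ be a cutoff equal to $1$ on $[0,r]$ and supported in $[0,r_1)$. Let $\chi_2$ be a cutoff equal to $1$ on $[0,r_1+|c|]$ and supported in $[0,r')$. With $\zeta:=z-\gamma(t)$, we set
\[
v_\gamma:=i\lambda\chi_2(|z|)z-i\lambda\chi_1(|\zeta|)\zeta\,.
\]
Off the support of the second term this is a radial vortex. For $|\zeta|<r_1$ it equals $\gamma'(t)+i\lambda(1-\chi_1(|\zeta|))\zeta$, which is a solution by~(a) and~(b), and which reduces to $\gamma'(t)$ when $|\zeta|\leq r$.

For $J>1$, write $\gamma=\gamma_1+\gamma_2$, where $\gamma_2$ is the last term, and choose $r''$ with $r+\sum_{j<J}|c_j|<r''<r'-|c_J|$. By induction we have $v_{\gamma_1}$ for the radii $(r,r'')$ and $v_{\gamma_2}$ for the radii $(r'',r')$. Then $v_\gamma(t,z):=v_{\gamma_2}(t,z)+v_{\gamma_1}(t,z-\gamma_2(t))$ has the required properties.
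\end{proof}

\section{Proof of the main theorem}\label{S:proof}

The idea is to let quasi-periodic functions $a_1(t),\dots,a_m(t)$ range over candidates for $1/x_1,\dots,1/x_m$, while another function $a_0(t)$ selects a level of precision. Each condition that $x$ has to satisfy is tested by carrying an array of vortices past a probe. The sum of the readings exceeds a threshold only when all the tests succeed at once.

\begin{proof}[Proof of Theorem~\ref{T.main}]
\emph{Step 1: the arrays.} Let $\kappa$ be the degree of $D$, and let $\|D\|$ be the sum of the absolute values of its coefficients. The polynomial
\[
\widetilde D(a):=\|D\|^{-1}(a_1\cdots a_m)^\kappa D(1/a_1,\dots,1/a_m)
\]
satisfies $|\widetilde D|\leq1$ and $|\partial_j\widetilde D|\leq\kappa$ on $[-1,1]^m$. Moreover, for $x\in\{1,\dots,2^N\}^m$,
\begin{equation}\label{eq:gap}
D(x)\neq0\quad\Longrightarrow\quad|\widetilde D(1/x_1,\dots,1/x_m)|\geq\|D\|^{-1}2^{-m\kappa N}\,.
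\end{equation}

Set $h_N:=2^{-N}$, $r_N:=2^{-N^2}$ and $\varepsilon(s):=e^{-1/s}$. Since $r_N/h_N^2\to0$, we have $\varepsilon(h_N-r_N)/\varepsilon(h_N)\to1$. We can therefore fix $N_0$ so that, for all $N\geq N_0$,
\begin{gather}
r_N<2^{-2N-2}\,,\qquad (m\kappa+1)r_N<\|D\|^{-1}2^{-m\kappa N}\,,\label{eq:N1}\\
(m+\tfrac52)\,\varepsilon(h_N-r_N)>(m+2)\,\varepsilon(h_N)\,.\label{eq:N2}
\end{gather}
The intervals $[h_N-r_N,h_N+r_N]$ are then pairwise disjoint. For positive integers $x\neq x'$ with $x\leq2^N$ we also have
\begin{equation}\label{eq:sep}
\Big|\frac1x-\frac1{x'}\Big|\geq\frac1{x(x+1)}\geq2^{-2N-1}>2r_N\,.
\end{equation}

Let $\beta$ be a cutoff equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. We define
\begin{align*}
f_0(\zeta)&:=\sum_{N\geq N_0}\varepsilon(h_N)\,\beta\Big(\frac{|\zeta-h_N|}{r_N}\Big)\,,\\
f_1(\zeta)&:=\sum_{N\geq N_0}\varepsilon(h_N)\sum_{x=1}^{2^N}\beta\Big(\frac{|\zeta-h_N-i/x|}{r_N}\Big)\,,\\
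f_2(\zeta)&:=-(m+\tfrac52)\,\varepsilon(|\zeta|)\,\beta(|\zeta|/2)\,.
\end{align*}
In each series the bumps have disjoint supports, and the $N$-th term has $C^l$ norm at most $C_le^{-2^N}2^{lN^2}$. Hence the three functions are smooth and constructible. If $f$ is one of them, or a translate $f_0(\cdot-is)$ with $s\in[0,1]$, then $-\nabla^\perp\Delta f$ is a stationary flow in $B_2$. Indeed, it is a $C^\infty$ limit of finite sums of radial vortices with disjoint supports. (In this section $\Delta$ is the Laplacian.)

\emph{Step 2: the solution.} The numbers $\alpha_j:=2^{j/(m+2)}$, $0\leq j\leq m+1$, are linearly independent over $\mathbb Q$. Let
\[
a_0(t):=\tfrac14(2+\cos\alpha_0t+\cos\alpha_{m+1}t)\,,\qquad a_j(t):=\cos\alpha_jt\quad(1\leq j\leq m)\,,
\]
and $a:=(a_1,\dots,a_m)$. Since $\alpha_{m+1}/\alpha_0$ is irrational, $0<a_0(t)\leq1$ for all $t$. By Kronecker's theorem, the curve $(a_0(t),a(t))$, $t>0$, is dense in $[0,1]\times[-1,1]^m$.

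We use $m+4$ blocks. Each is specified by a function $F_j$, a real trigonometric polynomial $b_j$ and a point $q_j$:
\[
\begin{array}{c|ccccc}
j&1,\dots,m&m+1&m+2&m+3&m+4\\ \hline
F_j&f_1&f_0(\cdot-i/n)&f_0&f_0&f_2\\
b_j&a_j&a_1&a_2&\widetilde D(a)&0\\
q_j&0&0&-i/k&0&0
\end{array}
\]
Let $\gamma_j:=-(a_0+ib_j)$, so that $|\gamma_j|<2$. By Lemma~\ref{L:carrier} with $r=7$,
\[
X_j(t,z):=v_{\gamma_j}(t,z)-(\nabla^\perp\Delta F_j)(z-\gamma_j(t))
\]
is a flow in a disk whose radius does not depend on $n$ or $k$. The first term equals $\gamma_j'(t)$ on $B_5$, and the second is supported in $B_4$.

\emph{Step 3: the probes.} The function $G(z):=\frac1{8\pi}|z|^2\log|z|$ is of class $C^1$, and $\Delta^2G$ is the Dirac mass at the origin. Let $\chi$ be a cutoff equal to $1$ on $[0,4]$ and supported in $[0,5)$, and set
\[
\psi_j:=\nabla^\perp\big(\chi(|z|)\,G(z-q_j)\big)\,.
\]
This continuous field has zero mean, so it is orthogonal to $v_{\gamma_j}(t,\cdot)$. Integrating by parts, we obtain
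\[
\langle X_j(t),\psi_j\rangle=\int_{\RR^2}(\Delta^2F_j)(z-\gamma_j(t))\,G(z-q_j)\,dx\,dy=F_j(q_j-\gamma_j(t))\,.
\]

Now place the blocks, each with its field $\psi_j$, in disjoint disks, and transplant them to $M$ as in Section~\ref{S:carrier}. Call $X(t)$ the resulting solution and $\varphi_k$ the sum of the fields $\psi_j$. The field $\varphi_k$ does not depend on $n$. The solution does not depend on $k$, and $X(0)=Y_{1/n}$, where $Y_s$ is defined by writing $s$ instead of $1/n$ in $F_{m+1}$. Up to a positive constant factor, $\langle X(t),\varphi_k\rangle$ equals
\begin{equation}\label{eq:signal}
\begin{split}
\sum_{j=1}^mf_1(a_0+ia_j)&+f_0\big(a_0+i(a_1-\tfrac1n)\big)+f_0\big(a_0+i(a_2-\tfrac1k)\big)\\
&+f_0\big(a_0+i\widetilde D(a)\big)-(m+\tfrac52)\,\varepsilon(a_0)\,.
\end{split}
\end{equation}

\emph{Step 4: detection.} Assume that $(n,k)\in E$. Take $x$ as in Theorem~\ref{T.DPRM}, and $N\geq N_0$ with $2^N\geq\max x_j$. At the point $a_0=h_N$, $a_j=1/x_j$, each of the first $m+3$ terms of~\eqref{eq:signal} equals $\varepsilon(h_N)$, so the total is $\varepsilon(h_N)/2$. By continuity and density, \eqref{eq:signal} is positive at some time $t>0$.

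Conversely, assume that~\eqref{eq:signal} is nonnegative at some $t\in\RR$. Its last term is strictly negative, so one of the others is positive. Hence $|a_0-h_N|<r_N$ for a unique $N\geq N_0$. Each of the first $m+3$ terms is then at most $\varepsilon(h_N)$, while the last is smaller than $-(m+2)\varepsilon(h_N)$ by~\eqref{eq:N2}. It follows that the first $m+3$ terms are all positive. In other words, there is $x\in\{1,\dots,2^N\}^m$ such that the numbers
\[
|a_j-1/x_j|\quad(1\leq j\leq m)\,,\qquad|a_1-1/n|\,,\qquad|a_2-1/k|\,,\qquad|\widetilde D(a)|
\]
are all smaller than $r_N$. By~\eqref{eq:sep}, $x_1=n$ and $x_2=k$. Furthermore,
\[
|\widetilde D(1/x_1,\dots,1/x_m)|<(m\kappa+1)r_N\,,
\]
so $D(x)=0$ by~\eqref{eq:gap} and~\eqref{eq:N1}. Therefore $(n,k)\in E$. This proves the theorem. Since the construction takes place in a disk, it also proves Remark~\ref{R.main}.
\end{proof}

\begin{remark}
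The solution starts outside the closure of $U_k$, because $a_0(0)=1$. On a bounded time interval $a_0$ has a positive minimum, so only finitely many vortices contribute to~\eqref{eq:signal}. The undecidability is thus an effect of the long-time evolution. By~(c), the data can be taken arbitrarily small in $C^\infty$. Finally, the fields $\nabla^\perp\Delta F_j$ have zero mean, so all the data $Y_s$ have the same energy. Since energy is conserved, $U_k$ can be replaced by the open $L^2$ ball with center $\varphi_k$ and radius $(\|Y_0\|^2+\|\varphi_k\|^2)^{1/2}$.
\end{remark}

\section{Turing completeness with elementary data on $\TT^3$}\label{S:elem}

In this section we prove Theorem~\ref{T.elem}. The infinite arrays are replaced by the oscillations that a vortex creates in a transported scalar, as in the shear flows of DiPerna and Majda~\cite{DM}. Let $\mathcal R$ be the set of finite sums of functions of the form
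\begin{equation}\label{eq:term}
\re\big(c\,t^le^{itb(t)}\big)\,,
\end{equation}
where $c\in\CC$, $l\geq0$ is an integer, $b$ is a real trigonometric polynomial, and all the constants are computable. It is a ring. It contains $t$, the functions $\sin\alpha t$ and the functions $\cos(tb(t))$.

\begin{lemma}\label{L:term}
For each function~\eqref{eq:term} there are a flow $v$ in a disk and a smooth scalar $\theta$, supported in that disk and transported by $v$, such that $\partial_x^l\theta(t,0)$ equals~\eqref{eq:term} for all $t$. Both $v$ and $\theta$ are elementary at $t=0$.
\end{lemma}

\begin{proof}
Choose an integer $L\geq\sup|b|+2$ and a cutoff $\chi$ equal to $1$ on $[1,2L]$ and supported in $(0,2L+1)$. Let $\Omega(r):=\chi(r)(r-L)$. The vortex $w(\zeta):=i\Omega(|\zeta|)\zeta$ transports the scalar
\[
\Theta(t,\zeta):=\chi(|\zeta|)\re\Big(c\,i^{-l}e^{it\Omega(|\zeta|)}\frac{\bar\zeta}{|\zeta|}\Big)\,.
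\]
Apply Lemma~\ref{L:carrier} with $\gamma:=-L-b$ and $r=2L+1$. The flow $v:=v_\gamma+w(\cdot-\gamma)$ transports $\theta(t,z):=\Theta(t,z-\gamma(t))$. For real $x$ with $|x|<1$, the point $x-\gamma(t)$ lies in $[1,2L]$. Hence $\theta(t,x)=\re(c\,i^{-l}e^{it(x+b(t))})$, and it remains to differentiate $l$ times.
\end{proof}

We also need a curve with components in $\mathcal R$ that approaches every point with positive integer coordinates.

\begin{lemma}\label{L:dense}
Let $\omega_j:=2^{(j-1)/m}$ and $x_j(t):=1+t\sin^{2m}(\omega_jt)$, $1\leq j\leq m$. Every $y\in[1,\infty)^m$ is the limit of $x(t)$ along a sequence of times tending to $+\infty$.
\end{lemma}

\begin{proof}
For $\xi\in\ZZ^m\setminus\{0\}$, the number $\xi\cdot\omega$ is a nonzero algebraic integer in a field of degree $m$, and its conjugates are $O(|\xi|)$. Taking the norm, we get $|\xi\cdot\omega|\geq c|\xi|^{1-m}$.

Let $\eta\geq0$ be a smooth function of integral $1$, supported in the unit ball of $\RR^m$. Given $\vartheta\in\RR^m$ and $0<\delta<1$, let $\eta_\delta$ be the $2\pi$-periodization of $\eta((\cdot-\vartheta)/\delta)$. Integrating its Fourier series over an interval $I$, we find
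\[
\Big|\Big(\frac{2\pi}\delta\Big)^m\int_I\eta_\delta(\omega t)\,dt-|I|\Big|\leq C\sum_{\xi\neq0}|\widehat\eta(\delta\xi)|\,|\xi|^{m-1}\leq C'\delta^{1-2m}\,.
\]
So every interval of length $2C'\delta^{1-2m}$ contains a time at which $\omega t$ is within $\delta$ of $\vartheta$, modulo $2\pi\ZZ^m$.

Fix $\sigma$ with $\frac1{2m}<\sigma<\frac1{2m-1}$. For large $t_0$, take $\delta:=t_0^{-\sigma}$ and $\vartheta_j:=((y_j-1)/t_0)^{1/(2m)}$. Then $\delta^{1-2m}=o(t_0)$, and we obtain a time $t=t_0(1+o(1))$ with
\[
\sin\omega_jt=t_0^{-1/(2m)}\big((y_j-1)^{1/(2m)}+o(1)\big)\,.
\]
Hence $x(t)\to y$ as $t_0\to\infty$.
\end{proof}

The passage from integer to real unknowns in the next proof is Richardson's~\cite{Ri}. His theorem was applied to finite-dimensional mechanics in~\cite{CD}.

\begin{proof}[Proof of Theorem~\ref{T.elem}]
Let $K(x):=C(1+|x|^2)^{\deg D}$, with an integer $C$ so large that $K(x)\geq|\nabla D(y)|^2$ whenever $\max_j|x_j-y_j|\leq\frac12$. Define
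\[
H(x):=(x_1-n)^2+(x_2-k)^2+D(x)^2+K(x)\sum_{j=1}^m\sin^2\pi x_j\,.
\]
Suppose that $H(x)<\frac14$ at some $x\in[1,\infty)^m$, and let $y\in\ZZ_{>0}^m$ be a nearest integer point. Then $y_1=n$ and $y_2=k$. Since $|x_j-y_j|\leq\frac12|\sin\pi x_j|$, we have
\[
|D(y)|\leq|D(x)|+K(x)^{1/2}|x-y|<\tfrac12+\tfrac14\,.
\]
Thus $D(y)=0$ and $(n,k)\in E$. Conversely, if $(n,k)\in E$, then $H$ has a zero in $\ZZ_{>0}^m$.

Now let $x(t)$ be the curve of Lemma~\ref{L:dense}, and set
\[
F(t):=(1+t)\big(1-8H(x(t))\big)\,,\qquad t\geq0\,.
\]
If $(n,k)\notin E$, then $F\leq-1$. If $(n,k)\in E$, then $F$ is unbounded above by Lemma~\ref{L:dense}. As $2\sin^2\pi x_j(t)=1-\cos(2\pi t\sin^{2m}\omega_jt)$, we can write
\[
F=F_0+nF_1+n^2F_2+kF_3+k^2F_4\,,
\]
where $F_0,\dots,F_4\in\mathcal R$ do not depend on $n$ or $k$.

Apply Lemma~\ref{L:term} to each term of each $F_j$, and place the resulting pairs $(v,\theta)$ in disjoint disks. Multiply the scalars coming from $F_1$ by $n$, and those coming from $F_2$ by $n^2$. They are still transported, so by~(c) and~(d) we obtain a global smooth solution $X(t)$ on $\TT^d$. Its datum has the form $Z_0+nZ_1+n^2Z_2$, with elementary $Z_j$.

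Let $\ell_0$ be the sum of the functionals $\partial_x^l\theta(0)$ over the disks coming from $F_0$, $F_1$ and $F_2$, where the derivatives refer to the coordinates before shrinking. Define $\ell_1$ and $\ell_2$ in the same way from $F_3$ and $F_4$. Then $(\ell_0+k\ell_1+k^2\ell_2)(X(t))=F(t)$, which completes the proof.
\end{proof}

\section{Real-time simulation for nearly flat metrics}\label{S:real}

The proof of Theorem~\ref{T.real} rests on the conformal invariance of irrotational planar flows. Where the flow of Lemma~\ref{L:carrier} equals $\gamma'(t)$, we may multiply the metric by any positive function $\rho$, and the particles then obey $\dot z=\gamma'(t)/\rho(z)$. We first express the machine as a composition of four shears, and then choose $\gamma$ and $\rho$ so that this equation performs them. In the forced setting, shears are used to realize the instructions of a machine in~\cite{OA1}.

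Let $T$ be a reversible machine. Following a standard device (see, e.g., \cite{KO}), we let it run backwards when it cannot continue. On $\mathcal C:=Q\times\Sigma^\ZZ\times\{+,-\}$ we set
\[
\Phi(c,\pm):=\begin{cases}(\Delta^{\pm1}(c),\pm)&\text{if }\Delta^{\pm1}(c)\text{ is defined}\,,\\(c,\mp)&\text{otherwise}\,.\end{cases}
\]
This map is a bijection.

We encode $\mathcal C$ by a variant of Moore's expansions~\cite{Mo}. Let $\Sigma=\{0,\dots,s-1\}$ and $B:=s^2+1$, and number the pairs $(q,\pm)$ by distinct integers $\iota$. We set
\[
u:=\sum_{j\geq0}e_jB^{-j-1}\,,\quad u':=\sum_{j\geq0}e_{-j-1}B^{-j-1}\,,\quad p:=(\iota+u+su',\ \iota+su+u')\,.
\]
The digits of $u+su'$ in base $B$ are $e_j+se_{-j-1}\leq B-2$. Hence the first coordinate of the continuous map $p:\mathcal C\to\RR^2$ is injective by itself. The same holds for the second coordinate.

Given functions $S_0,\dots,S_3\in C_c^\infty(\RR)$, consider the shears
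\[
\Psi_j\big(i^j(a+ib)\big):=i^j\big(a+i(b+S_j(a))\big)\,,\qquad a,b\in\RR\,,
\]
and let $\Psi:=\Psi_3\circ\Psi_2\circ\Psi_1\circ\Psi_0$. The shears $\Psi_0,\Psi_2$ are vertical, and $\Psi_1,\Psi_3$ are horizontal.

\begin{lemma}\label{L:shears}
There are (constructible) functions $S_0,\dots,S_3$ such that $\Psi\circ p=p\circ\Phi$.
\end{lemma}

\begin{proof}
Partition $\mathcal C$ according to the values of $\iota,e_{-1},e_0,e_1$, and let $K_l$ be the images of the pieces under $p$. On each piece, $\Phi$ makes a fixed change in these values and a fixed shift by some $\epsilon\in\{-1,0,1\}$. It therefore acts on $(u,u')$ by an affine map with linear part $\operatorname{diag}(B^\epsilon,B^{-\epsilon})$. So $p\circ\Phi\circ p^{-1}$ agrees on $K_l$ with a rational affine map $A_l$ of determinant one. The compact sets $K_l$ have disjoint $x$-projections, and the sets $A_lK_l$ have disjoint $y$-projections.

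A matrix in $SL_2$ with nonzero lower left entry is a product of a horizontal, a vertical and a horizontal linear shear. Any matrix in $SL_2$ acquires such an entry after multiplication on the right by a vertical shear. We can thus factor the linear part of $A_l$ into four linear shears, applied in the order vertical, horizontal, vertical, horizontal.

We add to each factor a translation in its own direction, depending on $l$. Choose the first translations so that, after the first shear, the images of the sets $K_l$ have disjoint $y$-projections. Choose the second ones so that, after the second shear, they have disjoint $x$-projections. Choose the third and the fourth so that the whole composition is $A_l$. After the third shear the $y$-projections are those of the sets $A_lK_l$, so they are disjoint too.

At each of the four stages, the shear function has now been prescribed to be affine on each of finitely many disjoint compact subsets of $\RR$. We extend it using cutoffs.
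\end{proof}

\begin{proposition}\label{P:realize}
Let $S_0,\dots,S_3\in C_c^\infty(\RR)$, and let $\mathcal K\subset\CC$ be compact. There is $R>1$ such that, for each integer $N\geq2$, there are a trigonometric polynomial $\gamma=\sum c_je^{i\lambda_jt}$ of period $8\pi N$ and a smooth function $\rho>0$ on $\CC$ with the following properties.
\begin{enumerate}
\item The function $\rho-1$ is supported in $B_{3R}$, and $|\gamma|\leq3R$. With constants independent of $N$,
\[
\|\rho-1\|_{C^r}\leq C_r/N\quad(r\geq0)\,,\qquad\sum|c_j|\leq C\log N\,.
\]
\item If $\dot z=\gamma'(t)/\rho(z)$ and $z(0)=w\in\mathcal K$, then $z(8\pi N)=\Psi(w)$. Moreover, $|z(t)-w|\leq2R|t|$ for $|t|\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $L\geq1$ so that the functions $S_j$ are supported in $(-L,L)$, and so that $B_L$ contains $\mathcal K$ and its images under the maps $\Psi_j\circ\dots\circ\Psi_0$. In this proof the constants depend only on $L$ and the $S_j$, and $R$ is large compared with them.

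\emph{Step 1: the curve.} The curve will go $N$ times around each of four circles through the origin. Let $\Gamma$ be a smooth function of period $8\pi N$, equal to $i^j$ on $[2\pi Nj+\frac12,2\pi N(j+1)-\frac12]$. In the remaining intervals it moves from $i^j$ to $i^{j+1}$ along a segment, with a fixed profile. Then $|\Gamma|\leq1$, and the integrals of $|\Gamma'|$ and $|\Gamma''|$ over a period do not depend on $N$. For $l\neq0$, the coefficient of $e^{ilt/(4N)}$ in $\Gamma$ is therefore $O(\min\{1/|l|,N/l^2\})$. So the sum of the moduli of the Fourier coefficients is $O(\log N)$.

Let $t_l:=(2l+1)\pi$, $0\leq l<4N$, and let $\eta\leq\frac1{100}$ be a small positive absolute constant. There is a trigonometric polynomial $\widetilde\Gamma$ of period $8\pi N$, whose coefficients obey the same $O(\log N)$ bound, such that
\[
\|\widetilde\Gamma-\Gamma\|_{C^5}\leq\eta\,,\qquad\widetilde\Gamma(t_l)=\Gamma(t_l)\,,\qquad\widetilde\Gamma'(t_l)=0\,.
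\]
To find it, take a partial sum of the Fourier series and correct it by trigonometric Hermite interpolation at the points $t_l$. For fixed $N$ the correction lies in a fixed finite-dimensional space, and it tends to zero as the order of the partial sum grows. We define
\[
\gamma(t):=R(1-e^{it})\widetilde\Gamma(t)\,.
\]

The interval $|t-t_l|\leq\pi/4$ will be called the $l$-th \emph{pass}, and $j:=\lfloor l/N\rfloor$ its \emph{type}. Outside the passes, $|\gamma|\leq2R(1+\eta)\cos\frac\pi8<1.9R$. During the $l$-th pass we write
\[
i^{-j}\gamma(t_l+\tau)=2R-RA_l(\tau)+iRB_l(\tau)\,,\qquad|\tau|\leq\pi/4\,,
\]
and the real part of this expression exceeds $1.6R$. The real functions $A_l$ and $B_l$ do not depend on $R$. They are $O(\eta)$-close in $C^5$ to $1-\cos\tau$ and $\sin\tau$, and $A_l(0)=A_l'(0)=B_l(0)=0$. By Taylor's formula $A_l=\sigma_l^2$, where
\[
\sigma_l(\tau):=\tau\Big(\int_0^1(1-r)A_l''(r\tau)\,dr\Big)^{1/2}
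\]
is $O(\eta)$-close in $C^3$ to $\sqrt2\sin(\tau/2)$. We fix $\eta$ so small that $\sigma_l'\geq\frac12$, that the image of $\sigma_l$ contains $[-\frac12,\frac12]$, and that $\beta_l:=(B_l\circ\sigma_l^{-1})'$ satisfies $\beta_l(0)\geq1$. (For $\eta=0$ the last value is $\sqrt2$.) The $C^2$ norm of $\beta_l$ is then bounded by an absolute constant.

\emph{Step 2: an Abel equation.} We claim that for each $j$ there is a smooth function $\mu_j$, supported in $[-L,L+1]$, such that
\begin{equation}\label{eq:abel}
\sum_{l\text{ of type }j}\ \int_{-\pi/4}^{\pi/4}\mu_j\big(a-RA_l(\tau)\big)RB_l'(\tau)\,d\tau=S_j(a)\qquad\text{for }|a|\leq L\,,
\end{equation}
and
\begin{equation}\label{eq:mu}
\|\mu_j\|_{C^r}\leq\frac{C_r}{N\sqrt R}\qquad\text{for all }r\geq0\,.
\end{equation}

Assume that $R\geq4(2L+1)$. For $0\leq u\leq\frac14$, let $K(u)$ be the average of $\frac12(\beta_l(\sqrt u)+\beta_l(-\sqrt u))$ over the $N$ passes of type $j$. Then $K$ is of class $C^1$, $K(0)\geq1$ and $|K'|\leq C$. The substitution $s=R\sigma_l(\tau)^2$ turns the left-hand side of~\eqref{eq:abel} into
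\begin{equation}\label{eq:abel2}
N\sqrt R\int_0^{2L+1}\mu_j(a-s)\,K(s/R)\,\frac{ds}{\sqrt s}\,.
\end{equation}
On $(-\infty,L+1]$ we look for a solution of the form
\[
\mu_j(a)=\frac1{\pi N\sqrt R}\int_0^\infty\nu'(a-s)\,\frac{ds}{\sqrt s}\,,
\]
where $\nu$ is smooth and vanishes on $(-\infty,-L]$. Let
\[
H(u):=\frac1\pi\int_0^1\frac{K(ur)}{\sqrt{r(1-r)}}\,dr\,,
\]
so that $H(0)=K(0)\geq1$ and $|H'|\leq C$. By Fubini's theorem, \eqref{eq:abel2} equals $\int_0^{2L+1}H(s/R)\nu'(a-s)\,ds$. After an integration by parts, it suffices to solve
\[
H(0)\nu(a)+\frac1R\int_0^{2L+1}H'(s/R)\,\nu(a-s)\,ds=S_j(a)\,,\qquad a\leq L+1\,.
\]
For large $R$, the integral operator has norm at most $\frac12$ in the supremum norm. It commutes with differentiation, and it preserves the property of vanishing on $(-\infty,-L]$. The Neumann series therefore converges in every $C^r$ to a solution with $\|\nu\|_{C^r}\leq2\|S_j\|_{C^r}$. Finally, we multiply $\mu_j$ by a fixed cutoff equal to $1$ on $(-\infty,L]$ and supported in $(-\infty,L+1)$. This does not change~\eqref{eq:abel2} for $a\leq L$, and the claim follows.

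\emph{Step 3: the conformal factor.} Let $x_j(\xi):=\xi+\int_{-\infty}^\xi\mu_j$. For large $R$ we have $|\mu_j|\leq\frac12$ and $|x_j(\xi)-\xi|\leq1$. Hence $x_j$ is a diffeomorphism of $\RR$, and the formula
\[
1+m_j(x_j(\xi))=\frac1{1+\mu_j(\xi)}
\]
defines a smooth function $m_j$ supported in $[-L,L+2]$. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. We set
\[
\rho\big(i^j(2R+x+iy)\big):=1+\chi(|y|/R)\,m_j(x)\qquad\text{for }|x|\leq L+3\,,\ |y|\leq R\,,
\]
and $\rho:=1$ outside these four rectangles. For large $R$ the rectangles are disjoint and lie in the annulus $1.95R<|z|<3R$. Property~(1) follows from Step~1 and~\eqref{eq:mu}.

\emph{Step 4: the trajectories.} The offset $z(t)-\gamma(t)$ is constant as long as $\rho(z(t))=1$. Consider a pass of type $j$ that begins with offset $i^j(a+ib)$, $|a|\leq L$. Let us first compute as if $\rho$ were equal to $1+m_j(x)$ on the whole plane during this pass, and to $1$ between passes. Writing $z=i^j(2R+x_j(\xi)+iy)$, the equations become $\dot\xi=-RA_l'$ and $\dot y=(1+\mu_j(\xi))RB_l'$. Their solution is
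\[
\xi=a-RA_l(\tau)\,,\qquad y=b+RB_l(\tau)+\int_{-\pi/4}^\tau\mu_j\big(a-RA_l(\tau')\big)RB_l'(\tau')\,d\tau'\,.
\]
Here we have used that $a-RA_l\leq L-R/4<-L$ at both ends of the pass, so that $x_j(\xi)=\xi$ there. Thus the pass restores $a$, and adds to $b$ the $l$-th term of~\eqref{eq:abel}. The $N$ passes of type $j$ together apply $\Psi_j$ to the offset. By the choice of $L$, the condition $|a|\leq L$ holds for each type in turn.

It remains to see that this curve is a trajectory for the actual function $\rho$. If $\mu_j(\xi)\neq0$, then $RA_l(\tau)\leq2L$, so $|\tau|\leq CR^{-1/2}$. By~\eqref{eq:mu}, the integral in the formula for $y$ is then $O(1/N)$, uniformly in $\tau$. Therefore the offset is bounded over the whole period by a constant $C_0$ independent of $R$ and $N$. For large $R$ we deduce the following.
\begin{itemize}
\item Between passes, $|z|\leq1.9R+C_0<1.95R$, so $\rho(z)=1$.
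\item During a pass of type $j$, $\re(i^{-j}z)\geq1.6R-C_0>R$, so the curve avoids the other three rectangles.
\item If moreover $m_j(x)\neq0$, then $|y|\leq C_0+C\sqrt R<R/2$, so $\chi(|y|/R)=1$.
\end{itemize}
The curve is thus the true trajectory. Since $\gamma(0)=\gamma(8\pi N)=0$, we get $z(8\pi N)=\Psi(w)$. For $|t|\leq1$ we have $z(t)=w+\gamma(t)$ and $|\gamma(t)|\leq2R|t|$, which completes the proof.
\end{proof}

All the steps of this proof are effective, so $\gamma$ and $\rho$ are constructible when the $S_j$ are.

\begin{proof}[Proof of Theorem~\ref{T.real}]
Apply Proposition~\ref{P:realize} to the functions of Lemma~\ref{L:shears} and to $\mathcal K:=p(\mathcal C)$. By Lemma~\ref{L:carrier} with $r=7R$, there is a flow $v_\gamma$ in a disk of radius $O(\log N)$ that equals $\gamma'(t)$ on $B_{3R}$. In a disjoint disk, centered at a point $z_0$, we place a clock: the flow given by the same lemma for $\gamma_0(t):=e^{it/(4N)}$, $r=2$ and $r'=4$. Its velocity at $z_0$ is $\gamma_0'(t)$. The sum $v$ of the two is a flow in a disk $\mathcal D$ of radius $O(\log N)$.

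We claim that $Y:=v/\rho$ solves the Euler equations for the metric $\rho|dz|^2$. These equations say that the contraction of $Y$ with the area form is closed, and that
\[
\partial_tY^\flat+\iota_YdY^\flat
\]
is exact, where $Y^\flat$ is the dual one-form. Both that contraction and $Y^\flat$ coincide with the corresponding Euclidean forms of $v$. Moreover, $dY^\flat=0$ on $B_{3R}$, and $Y=v$ elsewhere. The displayed form is therefore the same as for $v$, and the claim follows. The pressure can still be taken with compact support in $\mathcal D$.

Given a configuration $c$, write $p(c):=p(c,+)$. Let $\chi$ be a radial cutoff, supported in $\mathcal D$ and equal to $1$ on $\mathcal K$. Let $\theta$ be the scalar transported by $Y$ with initial value
\[
\theta(0,z):=\chi(z)\big(1+2\,p(c)\cdot z-|z|^2\big)=\chi(z)\big(1+|p(c)|^2-|z-p(c)|^2\big)\,.
\]
This function is affine in $p(c)$, and it attains its maximum only at $p(c)$. By~(d), $X:=Y+\theta\,\partial_{x_3}$ is a global smooth solution, compactly supported in $\mathcal D\times\TT^{d-2}$. The maximum point of $\theta$ moves with the fluid. By Proposition~\ref{P:realize} and Lemma~\ref{L:shears}, at time $8\pi Nj$ it is $p(\Phi^j(c,+))$. This equals $p(\Delta^j(c))$ whenever $\Delta^j(c)$ is defined.

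Next we construct the open sets. Let $\mathcal O$ be a nonempty set of halting configurations defined by the state and by finitely many symbols of the tape, for instance the set of all halting configurations. Choose $\delta\in(0,1)$ so that the compact sets $p(\mathcal O)$ and $\mathcal K\setminus p(\mathcal O)$ are at distance greater than $2\delta$. Let $W\subset\overline{\mathcal D}$ be the open $\delta$-neighborhood of $p(\mathcal O)$. Choose $\delta'>0$ so that $|\gamma_0'(t)-\gamma_0'(0)|<\delta'$ implies $|t-8\pi Nj|<\delta/(2R)$ for some integer $j$. Let $U$ be the set of divergence-free fields such that:
\begin{itemize}
\item the horizontal component at $(z_0,0)$ is at distance less than $\delta'$ from $\gamma_0'(0)$;
\item the third component, restricted to $\overline{\mathcal D}\times\{0\}$, attains its maximum only at points of $W$.
\end{itemize}
This set is open, even in the $C^0$ topology.

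If $\Delta^j(c)\in\mathcal O$ for some $j\geq0$, then $X(8\pi Nj)\in U$. Conversely, suppose that $X(t)\in U$ for some $t\geq0$. Then $|t-8\pi Nj|<\delta/(2R)$ for some $j\geq0$, so the maximum point of $\theta(t,\cdot)$ is within $\delta$ of $p(\Phi^j(c,+))$. As it also lies in $W$, we get $\Phi^j(c,+)=(c',+)$ with $c'\in\mathcal O$. By the definition of $\Phi$, $c'=\Delta^l(c)$ for some $l\in\ZZ$, and $l\geq0$ because $\Delta$ is undefined at $c'$. Hence the solution visits $U$ if and only if the machine started at $c$ halts in $\mathcal O$.

To obtain Turing completeness, take for $T$ a reversible version of a machine that halts on the input $(n,k)$ exactly when $(n,k)\in E$. Take for $\mathcal O$ the set of all its halting configurations.

Finally, set $z=\Lambda z'$, with $\Lambda=O(\log N)$ so large that $\mathcal D/\Lambda$ fits in $\TT^2$. The planar metric $\rho(\Lambda z')|dz'|^2$ is a constant multiple of the previous one, so it has the same Euler flows. Our solutions thus become solutions on $\TT^d$ for the metric
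\[
g:=\rho(\Lambda z')|dz'|^2+dx_3^2+\dots+dx_d^2\,.
\]
Its $C^r$ distance to the flat metric is $O((\log N)^r/N)$, which tends to zero as $N\to\infty$ for every $r$. Multiplying the data and the set $U$ by $8\pi N$ makes each step last one unit of time. On an arbitrary compact $d$-manifold, we embed $\overline{\mathcal D}\times\TT^{d-2}$, extend the metric in any way, and extend the solutions by zero.
\end{proof}

\section{Final remark: real-time simulation for the flat metric}\label{S:final}

We have not proved that the metric in Theorem~\ref{T.real} can be taken exactly flat, and the mechanism of Section~\ref{S:real} cannot achieve this. On the flat $3$-torus, the particle paths of a smooth Euler flow are analytic in time~\cite{ZF}. A particle that follows a translate of a trigonometric curve during some time interval therefore follows it forever, whereas in Proposition~\ref{P:realize} the offset must change during the passes. Whether the unforced Euler equations on a flat torus can follow a universal machine in real time remains open. Our methods also leave open the case of finite-energy solutions in $\RR^3$, since they use a circle factor in dimension three.

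\begin{thebibliography}{99}

\bibitem{Be} C.H. Bennett, \emph{Logical reversibility of computation}. IBM J. Res. Develop. 17 (1973) 525--532.

\bibitem{CMP} R. Cardona, E. Miranda, D. Peralta-Salas, \emph{Turing universality of the incompressible Euler equations and a conjecture of Moore}. Int. Math. Res. Not. (2022) 18092--18109; arXiv:2104.04356.

\bibitem{CMP2} R. Cardona, E. Miranda, D. Peralta-Salas, \emph{Computability and Beltrami fields in Euclidean space}. J. Math. Pures Appl. 169 (2023) 50--81.

\bibitem{CMPP} R. Cardona, E. Miranda, D. Peralta-Salas, F. Presas, \emph{Constructing Turing complete Euler flows in dimension $3$}. Proc. Natl. Acad. Sci. 118 (2021) e2026818118.

\bibitem{CD} N.C.A. da Costa, F.A. Doria, \emph{Undecidability and incompleteness in classical mechanics}. Internat. J. Theoret. Phys. 30 (1991) 1041--1073.

\bibitem{CF} N. Crouseilles, E. Faou, \emph{Quasi-periodic solutions of the 2D Euler equation}. Asymptot. Anal. 81 (2013) 31--34.

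\bibitem{Da} M. Davis, \emph{Hilbert's tenth problem is unsolvable}. Amer. Math. Monthly 80 (1973) 233--269.

\bibitem{DM} R.J. DiPerna, A.J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}. Comm. Math. Phys. 108 (1987) 667--689.

\bibitem{DGMP} S. Dyhr, \'A. Gonz\'alez-Prieto, E. Miranda, D. Peralta-Salas, \emph{Turing complete Navier--Stokes steady states via cosymplectic geometry}. arXiv:2507.07696.

\bibitem{EFR} A. Enciso, A.J. Fern\'andez, D. Ruiz, \emph{Uniformly rotating Euler flows with compactly supported velocity}. arXiv:2511.12293.

\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur, \emph{Quasi-periodic solutions to the incompressible Euler equations in dimensions two and higher}. J. Differential Equations 354 (2023) 170--182.

\bibitem{KO} J. Kari, N. Ollinger, \emph{Periodicity and immortality in reversible computing}. Lecture Notes in Comput. Sci. 5162, Springer, 2008, 419--430.

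\bibitem{Mo} C. Moore, \emph{Generalized shifts: unpredictability and undecidability in dynamical systems}. Nonlinearity 4 (1991) 199--230.

\bibitem{MSG} K. Morita, A. Shirasaki, Y. Gono, \emph{A 1-tape 2-symbol reversible Turing machine}. Trans. IEICE E72 (1989) 223--228.

\bibitem{OA1} OpenAI, \emph{Finite instructions and solenoidal shear flows}. Preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{Velocity-field detection of computation in forced Navier--Stokes flows}. Preprint (2026), github.com/openai/math.

\bibitem{Ri} D. Richardson, \emph{Some undecidable problems involving elementary functions of a real variable}. J. Symbolic Logic 33 (1968) 514--520.

\bibitem{Tao} T. Tao, \emph{On the universality of the incompressible Euler equation on compact manifolds}. Discrete Contin. Dyn. Syst. 38 (2018) 1553--1565.

\bibitem{TNat} T. Tao, \emph{Searching for singularities in the Navier--Stokes equations}. Nature Rev. Phys. 1 (2019) 418--419.

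\bibitem{TL} F. Torres de Lizaur, \emph{Chaos in the incompressible Euler equation on manifolds of high dimension}. Invent. Math. 228 (2022) 687--715.

\bibitem{ZF} V. Zheligovsky, U. Frisch, \emph{Time-analyticity of Lagrangian particle trajectories in ideal fluid flow}. J. Fluid Mech. 749 (2014) 404--430.

\end{thebibliography}

\end{document}
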